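\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Derived versus tilting-cotilting equivalence]{Derived versus tilting-cotilting equivalence of gentle algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Ni's theorem that derived equivalent gentle algebras need not be tilting-cotilting equivalent.
\end{abstract}

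\maketitle
\tableofcontents

\section{Introduction}

Every tilting or cotilting module induces a derived equivalence \cite{Hap}, and algebras linked by a finite chain of such modules are called tilting-cotilting equivalent. For a given class of algebras, one would like to know whether derived equivalent members are always linked in this way.

This is so for gentle algebras with at most two cycles \cite{Bob}. Ni \cite{Ni} has shown that it fails for gentle algebras in general. The examples are the gentle algebras $\Lambda(U,V)$ attached to two total orderings $U,V$ of $\{1,\dots,n\}$; see Section~\ref{sec:family}. Put $L=(1,\dots,n)$ and $\Lambda=\Lambda(L,L)$. We give new proofs of both main theorems of \cite{Ni}. The first says that $\Lambda$ is tilting-cotilting unique.

\begin{theorem}[Ni]\label{thm:A}
For every $n\geq1$ and every basic tilting or cotilting $\Lambda$-module $T$, we have $\End_\Lambda(T)\cong\Lambda$.
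\end{theorem}

The original proof uses strings and bands, the connectedness of support $\tau$-tilting graphs of gentle algebras \cite{FGLZ}, and the derived classification of Brauer graph algebras \cite{OZ}. We use instead the fact that $\Lambda$ is its own orthogonal complement in a product of two matrix algebras. A dimension count then shows that every tilting complex has endomorphism algebra $\Lambda(U,V)$ for some $U,V$. For a tilting module, swapping the two matrix factors shows that $U=V$.

\begin{theorem}[Ni]\label{thm:B}
Let $n\geq5$ and $R=(5,\dots,n,1,2,3,4)$. The gentle algebra $\Lambda'=\Lambda(L,R)$ is derived equivalent to $\Lambda$, but not tilting-cotilting equivalent to it.
\end{theorem}

Ni obtains the derived equivalence from the classification in \cite{APS}, by computing winding numbers and Arf invariants. For odd $n\geq5$, Chang and Tang \cite{CT} have recovered the existence of such pairs from a study of global dimensions, again through the surface model. We construct a tilting complex directly, by applying one lemma on mapping cones four times. Two applications already give a counterexample for every $n\geq5$. Apart from Rickard's theorem, both of our proofs use only textbook facts. We do not revisit Ni's additional observation that $\Lambda$ is derived unique for $n\leq4$.

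Several ideas come from earlier work. The plan of showing first that $\End_\Lambda(T)\cong\Lambda(U,V)$, and then that $U=V$ by symmetry, is Ni's. Dugas \cite{Dug} had used the same symmetry of the same algebra to obstruct silting connectedness. Gentle algebras are embedded in products of triangular matrix algebras by Burban and Drozd \cite{BuD}. For $n=4$, a one-sided form of our sequence \eqref{eq:bimodule} appears in the work of Nakago and Takahashi \cite{NT}, who also change degrees by twisting the first four projectives. Lemma~\ref{lem:duality} is an elementary instance of relative Calabi--Yau duality, in the spirit of \cite{BrD}. Finally, Lemma~\ref{lem:slide} is modelled on sliding the ends of arcs in the surface models of \cite{HKK,OPS}. No result of these papers is needed in the proofs.

In Section~\ref{sec:family} we describe the algebras $\Lambda(U,V)$ and show how to recognize them as endomorphism algebras. Theorem~\ref{thm:A} is proved in Section~\ref{sec:unique}, and Theorem~\ref{thm:B} in Section~\ref{sec:nonunique}.

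\subsection{Notations and conventions}
The field $\Bbbk$ is algebraically closed, and $D=\Hom_\Bbbk(-,\Bbbk)$. Modules are finite-dimensional right modules unless otherwise stated. Paths are composed from left to right and maps from right to left. Tilting modules have projective dimension at most one, as in \cite[Chapter VI]{ASS}, and cotilting modules are their duals.

Let $\cD$ be the homotopy category of bounded complexes of projective $\Lambda$-modules. For $X,Y\in\cD$ we write
\[
\cH^s(X,Y)=\Hom_\cD(X,Y[s]),\qquad \cH(X,Y)=\bigoplus_{s\in\mathbb Z}\cH^s(X,Y),
\]
and $h(X,Y)=\dim_\Bbbk\cH(X,Y)$. An object $T$ is a \emph{tilting complex} if $\cH^s(T,T)=0$ for $s\neq0$ and $T$ generates $\cD$ as a thick subcategory. Rickard's theorem \cite{Ric} states that the algebras derived equivalent to $\Lambda$ are precisely the endomorphism algebras of tilting complexes. We take all tilting modules and complexes to be basic, so that they have exactly $n$ indecomposable summands.

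\section{The family \texorpdfstring{$\Lambda(U,V)$}{Lambda(U,V)}}\label{sec:family}

Let $U=(u_1,\dots,u_n)$ and $V=(v_1,\dots,v_n)$ be total orderings of $\{1,\dots,n\}$. The gentle algebra $\Lambda(U,V)$ has vertices $1,\dots,n$ and arrows $\alpha_s\colon u_s\to u_{s+1}$, $\beta_s\colon v_s\to v_{s+1}$ for $1\leq s<n$. Its relations are all paths of the form $\alpha_s\beta_t$ or $\beta_t\alpha_s$.

We regard it as a subalgebra of $M=M_n(\Bbbk)\times M_n(\Bbbk)$. Writing $E_{ij}$ for the matrix units, its basis of paths becomes
\[
e_i=(E_{ii},E_{ii}),\qquad a_{ij}=(E_{ij},0)\ \ (i<_Uj),\qquad b_{ij}=(0,E_{ij})\ \ (i<_Vj).
\]
Thus $\Lambda$ consists of the pairs of upper triangular matrices with the same diagonal, and $\dim\Lambda=n^2$. Relabelling the vertices gives $\Lambda(U,U)\cong\Lambda$ for every $U$; in particular $\Lambda^{\mathrm{op}}\cong\Lambda$. Also $\Lambda(U,V)\cong\Lambda(V,U)$.

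\subsection{Two functors and an exact sequence}
Let $N_1$ and $N_2$ be the left $\Lambda$-modules $\Bbbk^n$ on which a pair of matrices acts by its first and its second entry, respectively. Define functors from $\cD$ to graded vector spaces by
\[
FX=H^*(X\otimes_\Lambda N_1),\qquad GX=H^*(X\otimes_\Lambda N_2).
\]
They take triangles to long exact sequences. Both send $P_i=e_i\Lambda$ to a line in degree $0$, so $FX$ and $GX$ always have the same Euler characteristic. Together they give a map of graded vector spaces
\[
\rho_{X,Y}\colon\cH(X,Y)\longrightarrow\Hom_\Bbbk(FX,FY)\oplus\Hom_\Bbbk(GX,GY),
\]
which is compatible with composition.

\begin{lemma}\label{lem:duality}
For $X,Y\in\cD$ there is a long exact sequence
\begin{multline*}
\cdots\to D\cH^{1-s}(Y,X)\to\cH^s(X,Y)\\
\xrightarrow{\ \rho\ }\Hom^s_\Bbbk(FX,FY)\oplus\Hom^s_\Bbbk(GX,GY)\to D\cH^{-s}(Y,X)\to\cdots.
\end{multline*}
Consequently,
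\begin{multline}\label{eq:count}
h(X,Y)+h(Y,X)\\
=\dim FX\dim FY+\dim GX\dim GY+2\dim\ker\rho_{X,Y}.
\end{multline}
In particular, $\rho_{X,Y}$ is injective if and only if $\rho_{Y,X}$ is injective.
\end{lemma}

\begin{proof}
The form $\langle(x,y),(x',y')\rangle=\tr(xx')-\tr(yy')$ on $M$ is symmetric, associative and non-degenerate. It vanishes on $\Lambda\times\Lambda$, because the trace of a product of upper triangular matrices depends only on their diagonals. Since $\dim M=2\dim\Lambda$, we obtain an exact sequence of $\Lambda$-bimodules
\begin{equation}\label{eq:bimodule}
0\longrightarrow\Lambda\longrightarrow M=\End_\Bbbk(N_1)\oplus\End_\Bbbk(N_2)\longrightarrow D\Lambda\longrightarrow0.
\end{equation}
For projective modules $P,Q$, apply the exact functor $\Hom_\Lambda(P,Q\otimes_\Lambda-)$. This gives an exact sequence, natural in $P$ and $Q$,
\[
0\to\Hom_\Lambda(P,Q)\to\bigoplus_{r=1,2}\Hom_\Bbbk(P\otimes_\Lambda N_r,Q\otimes_\Lambda N_r)\to D\Hom_\Lambda(Q,P)\to0.
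\]
Let $P$ and $Q$ run through the terms of $X$ and $Y$, form total complexes, and take cohomology. The result is the long exact sequence, and counting dimensions in it gives \eqref{eq:count}. The last assertion follows by exchanging $X$ and $Y$ in \eqref{eq:count}.
\end{proof}

\subsection{Faithful families}
Call a family $T_1,\dots,T_n$ of objects of $\cD$ \emph{faithful} if
\begin{enumerate}
\item[(F1)] no two of its members are isomorphic up to shift;
\item[(F2)] all $FT_i$ and $GT_i$ are one-dimensional;
\item[(F3)] $\rho$ is injective on every $\cH(T_j,T_i)$.
\end{enumerate}
Put $T=\bigoplus_iT_i$. Choosing a basis vector in each line $FT_i$ and $GT_i$, we may view $\rho$ as an embedding of algebras $\cH(T,T)\to M$. For $i\neq j$, write $i<_Uj$ if $F$ is non-zero on $\cH(T_j,T_i)$, and $i<_Vj$ if $G$ is non-zero on $\cH(T_j,T_i)$. We call $(U,V)$ the \emph{type} of the family. For example, $P_1,\dots,P_n$ is faithful of type $(L,L)$.

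\begin{lemma}\label{lem:type}
For a faithful family, $U$ and $V$ are total orderings, and $\rho$ maps $\cH(T,T)$ isomorphically onto $\Lambda(U,V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $h(T_i,T_j)+h(T_j,T_i)=2$ for all $i,j$. In particular, $\cH(T_i,T_i)=\Bbbk\cdot\mathrm{id}$.

Let $i\neq j$. If both $i<_Uj$ and $j<_Ui$, there are homogeneous morphisms in both directions between $T_i$ and $T_j$ which $F$ does not kill. Their two composites are non-zero, hence non-zero scalars, contrary to (F1). So at most one of $i<_Uj$ and $j<_Ui$ holds, and likewise for $V$.

By (F3), $\rho$ therefore embeds the two-dimensional space $\cH(T_j,T_i)\oplus\cH(T_i,T_j)$ in the span of at most one of $a_{ij},a_{ji}$ and at most one of $b_{ij},b_{ji}$. Hence $i$ and $j$ are comparable in both $U$ and $V$, and the image is this whole span. Finally, $U$ and $V$ are transitive, because a composite of non-zero maps between lines is non-zero.
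\end{proof}

We shall accordingly treat $a_{ij}$ (for $i<_Uj$) and $b_{ij}$ (for $i<_Vj$) as homogeneous elements of $\cH(T_j,T_i)$. Note that $Fa_{ij}$ and $Gb_{ij}$ are bijective, while $Ga_{ij}=0$ and $Fb_{ij}=0$.

\section{Tilting-cotilting uniqueness}\label{sec:unique}

We prove a slightly stronger form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:two-term}
If $T\in\cD$ is a two-term tilting complex, then $\End_\cD(T)\cong\Lambda$.
\end{theorem}

\subsection{Endomorphism algebras of tilting complexes}

\begin{proposition}\label{prop:tilting}
The indecomposable summands $T_1,\dots,T_n$ of any tilting complex $T\in\cD$ form a faithful family. Hence $\End_\cD(T)\cong\Lambda(U,V)$, where $(U,V)$ is its type.
\end{proposition}

\begin{proof}
We have $\cH^s(T,T)=0$ for $s\neq0$. As $T$ is basic, this gives (F1). By the long exact sequence of Lemma~\ref{lem:duality}, it also gives (F3), and it shows that $FT_i$ and $GT_i$ have no non-zero endomorphisms of non-zero degree. So each of these two spaces is concentrated in a single degree. Having the same Euler characteristic, they have the same dimension, say $m$.

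By \eqref{eq:count}, the local algebra $\End_\cD(T_i)$ has dimension $m^2$, so $m\geq1$. Its radical has dimension $m^2-1$ and is nilpotent. In suitable bases of $FT_i$ and $GT_i$, the map $\rho$ therefore embeds the radical in the space of pairs of strictly upper triangular matrices. Thus $m^2-1\leq m(m-1)$, and $m=1$. This proves (F2), and Lemma~\ref{lem:type} gives the last assertion.
\end{proof}

\subsection{The symmetry of two-term complexes}
Let $\sigma$ be the automorphism $(x,y)\mapsto(y,x)$ of $\Lambda$, and let $X\mapsto X^\sigma$ be the autoequivalence of $\cD$ given by twisting with $\sigma$. Since $\sigma$ fixes each $e_i$, we have $P^\sigma\cong P$ for every projective module $P$. Since $\sigma$ exchanges $N_1$ and $N_2$, we have $F(X^\sigma)\cong GX$, naturally in $X$.

The next proof is the standard open orbit argument; see \cite[Section 3]{EJR}, where it is credited to Jensen, Su and Zimmermann.

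\begin{lemma}\label{lem:sigma}
If $X=(P\xrightarrow{d}Q)\in\cD$ satisfies $\cH^1(X,X)=0$, then $X^\sigma\cong X$.
\end{lemma}

\begin{proof}
The hypothesis says that the map
\[
\End_\Lambda(P)\oplus\End_\Lambda(Q)\longrightarrow\Hom_\Lambda(P,Q),\qquad(u,v)\mapsto vd-du,
\]
is surjective. This is the differential of the orbit map of $d$ under $\Aut(P)\times\Aut(Q)$, so the orbit of $d$ is open. The complex $X^\sigma$ is isomorphic to some $(P\xrightarrow{d'}Q)$ and satisfies the same hypothesis, so the orbit of $d'$ is open too. Two non-empty Zariski open subsets of a vector space meet. Hence the two orbits coincide.
\end{proof}

\subsection{Proof of Theorems \ref{thm:two-term} and \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:two-term}]
Let $(U,V)$ be the type given by Proposition~\ref{prop:tilting}, and let $i<_Vj$. There is a morphism $f\colon T_j\to T_i$ with $Gf\neq0$, so $F(f^\sigma)\neq0$. By Lemma~\ref{lem:sigma}, we may regard $f^\sigma$ as a morphism $T_j\to T_i$. Hence $i<_Uj$. Thus $U=V$, and $\End_\cD(T)\cong\Lambda(U,U)\cong\Lambda$.
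\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $T$ is a tilting module, apply Theorem~\ref{thm:two-term} to its minimal projective resolution. If $T$ is cotilting, then $DT$ is a tilting module over $\Lambda^{\mathrm{op}}\cong\Lambda$, so $\End_\Lambda(T)\cong\End_{\Lambda^{\mathrm{op}}}(DT)^{\mathrm{op}}\cong\Lambda^{\mathrm{op}}\cong\Lambda$.
\end{proof}

\section{Non-derived uniqueness}\label{sec:nonunique}

Theorem~\ref{thm:B} will follow from Theorem~\ref{thm:A} and the following result.

\begin{theorem}\label{thm:derived}
For $n\geq5$, the algebra $\Lambda$ is derived equivalent to $\Lambda(U,L)$ for both $U=(1,2,5,\dots,n,3,4)$ and $U=(5,\dots,n,1,2,3,4)$.
\end{theorem}

\subsection{Weights}
Call a family $T_1,\dots,T_n$ \emph{full} if no proper triangulated subcategory of $\cD$, closed under isomorphism, contains it. The classes of its members then generate $K_0(\cD)\cong\mathbb Z^n$ and so form a basis. Thus a full family satisfies (F1).

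The \emph{weights} of a faithful family are the integers
\[
w_i=\deg FT_i-\deg GT_i.
\]
Shifting a member changes neither the type nor the weights, so we may always assume that every $FT_i$ lies in degree $0$. Then $a_{ij}$ has degree $0$ and $b_{ij}$ has degree $w_j-w_i$. Lemma~\ref{lem:type} now gives the following criterion.

\begin{lemma}\label{lem:weights}
If there is a full faithful family of type $(U,V)$ whose weights are all equal, then $\Lambda$ is derived equivalent to $\Lambda(U,V)$.
\end{lemma}

\begin{proof}
After the shifts above, $\cH(T,T)\cong\Lambda(U,V)$ lies in degree $0$. So $T$ is a tilting complex, and Rickard's theorem applies.
\end{proof}

\subsection{Sliding a block across a pair}

\begin{lemma}\label{lem:slide}
Let $T_1,\dots,T_n$ be a full faithful family of type $(U,V)$, where
\[
U=(U_-,\,p,\,q,\,Z,\,U_+)
\]
for some possibly empty sequences $U_-,Z,U_+$. Suppose that $q$ immediately follows $p$ in $V$ as well, and that $w_p=w_q$. Then there is a full faithful family of type $(U',V)$, where
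\[
U'=(U_-,\,Z,\,p,\,q,\,U_+),
\]
with weights $w'_i=w_i+2$ for $i\in Z$ and $w'_i=w_i$ for $i\notin Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: the new family.} Assume that every $FT_i$ lies in degree $0$. Then $b=b_{pq}$ has degree $0$, and we choose a triangle
\[
S\xrightarrow{\ \pi\ }T_q\xrightarrow{\ b\ }T_p\longrightarrow S[1].
\]
For $z\in Z$ we have $ba_{qz}=0$, so $a_{qz}=\pi f_z$ for some $f_z\colon T_z\to S$. Choose triangles
\[
T'_z\xrightarrow{\ \varepsilon_z\ }T_z\xrightarrow{\ f_z\ }S\longrightarrow T'_z[1],
\]
and put $T'_i=T_i$ for $i\notin Z$. These triangles show that the new family is full.

Since $Gb$ is bijective, $GS=0$, and so $G\varepsilon_z$ is bijective. Since $Fb=0$, the space $FS$ is the sum of a line in degree $0$ and a line in degree $1$. As $Fa_{qz}\neq0$, the map $Ff_z$ is an isomorphism onto the first line. Hence $FT'_z$ is a line in degree $2$. This proves (F2) and the formula for the weights.

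\emph{Step 2: morphisms to and from $S$.} We use repeatedly that an index other than $p,q$ lies on the same side of $p$ as of $q$ in $V$. For $i\in U_-$, the spaces $\cH(T_i,T_q)$ and $\cH(T_i,T_p)$ are either both zero or spanned by $b_{qi}$ and $b_{pi}=bb_{qi}$. For $j\in Z\cup U_+$, the spaces $\cH(T_p,T_j)$ and $\cH(T_q,T_j)$ are either both zero or spanned by $b_{jp}$ and $b_{jq}=b_{jp}b$. In each case composition with $b$ is bijective, so
\begin{equation}\label{eq:vanish}
\cH(T_i,S)=0\quad(i\in U_-),\qquad\cH(S,T_j)=0\quad(j\in Z\cup U_+).
\end{equation}

Next, $\cH(T_p,T_q)=0$ and $\cH(T_q,T_p)=\Bbbk a_{pq}\oplus\Bbbk b$. The triangle defining $S$ therefore gives $\cH(S,T_q)=\Bbbk\pi$ and $\cH(S,T_p)=\Bbbk a_{pq}\pi$. For $z\in Z$, composition with $f_z$ sends these generators to the non-zero elements $a_{qz}$ and $a_{pz}$. Thus $\varepsilon_z$ induces isomorphisms
\begin{equation}\label{eq:pair}
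\cH(T'_z,T_j)\cong\cH(T_z,T_j)/\Bbbk a_{jz}\qquad(j=p,q).
\end{equation}
The left-hand side has basis $b_{jz}\varepsilon_z$ if $j<_Vz$, and is zero otherwise. It follows that composition with $b$ is a bijection $\cH(T'_z,T_q)\to\cH(T'_z,T_p)$, whence
\begin{equation}\label{eq:orthogonal}
\cH(T'_z,S)=0\qquad(z\in Z).
\end{equation}

\emph{Step 3: the new type.} We claim that, whenever $i\leq_{U'}j$,
\begin{equation}\label{eq:claim}
\text{$G$ is injective on $\cH(T'_i,T'_j)$, and}\quad\cH(T'_i,T'_j)\neq0\iff j\leq_Vi.
\end{equation}
For $i\in Z$ and $j\in\{p,q\}$, this follows from \eqref{eq:pair}. In all other cases $i\leq_Uj$, so the corresponding statement holds for $\cH(T_i,T_j)$ by Lemma~\ref{lem:type}. If $i,j\notin Z$, there is nothing more to prove. Otherwise \eqref{eq:vanish} and \eqref{eq:orthogonal} give
\begin{align*}
\cH(T_i,T'_j)&\cong\cH(T_i,T_j)&&(i\in U_-,\ j\in Z),\\
\cH(T'_i,T_j)&\cong\cH(T_i,T_j)&&(i\in Z,\ j\in U_+),\\
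\cH(T'_i,T'_j)\cong\cH(T'_i,T_j)&\cong\cH(T_i,T_j)&&(i,j\in Z).
\end{align*}
Each isomorphism is given by composition with some $\varepsilon_z$, and $G\varepsilon_z$ is bijective. This proves the claim.

By \eqref{eq:claim}, $\rho$ is injective on $\cH(T'_i,T'_j)$ for $i\leq_{U'}j$. By Lemma~\ref{lem:duality}, it is then injective for all $i,j$. So the new family is faithful, say of type $(U'',V'')$. Let $i<_{U'}j$. The claim says that $j<_{V''}i$ if and only if $j<_Vi$. It also excludes $j<_{U''}i$, since the element $a_{ji}\in\cH(T'_i,T'_j)$ would be killed by $G$. Hence $(U'',V'')=(U',V)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:derived} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
Start from the full faithful family $P_1,\dots,P_n$, which has type $(L,L)$ and weights $0$. Apply Lemma~\ref{lem:slide} four times, as in the table. Each row gives the pair and the block used, followed by the resulting ordering and weights. The second ordering is $L$ throughout.
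\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|ccc}
(p,q)&Z&U&w_1,w_2&w_3,w_4&w_5,\dots,w_n\\ \hline
&&(1,2,3,4,5,\dots,n)&0&0&0\\
(1,2)&(3,4)&(3,4,1,2,5,\dots,n)&0&2&0\\
(3,4)&(1,2,5,\dots,n)&(1,2,5,\dots,n,3,4)&2&2&2\\
(1,2)&(5,\dots,n,3,4)&(5,\dots,n,3,4,1,2)&2&4&4\\
(3,4)&(1,2)&(5,\dots,n,1,2,3,4)&4&4&4
\end{array}
\]
After the second and after the fourth application, all weights are equal. Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem~\ref{thm:derived}, $\Lambda$ is derived equivalent to $\Lambda(R,L)\cong\Lambda'$. By Theorem~\ref{thm:A}, every basic algebra tilting-cotilting equivalent to $\Lambda$ is isomorphic to $\Lambda$. But the quiver of $\Lambda$ is acyclic, whereas that of $\Lambda'$ contains the oriented cycle $1\to2\to\cdots\to n\to1$.
\end{proof}

\begin{remark}
The quiver of $\Lambda(U,L)$ has an oriented cycle whenever $U\neq L$. So the algebra reached after two slides is also a counterexample.
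\end{remark}

\begin{thebibliography}{99}

\bibitem{APS} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No. 30.

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.

\bibitem{Bob} G. Bobi\'nski, \emph{The derived equivalence classification of gentle two-cycle algebras}, Algebr. Represent. Theory \textbf{20} (2017), 857--869.

\bibitem{BrD} C. Brav and T. Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. \textbf{155} (2019), 372--412.

\bibitem{BuD} I. Burban and Yu. Drozd, \emph{On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems}, arXiv:1706.08358.

\bibitem{CT} W. Chang and Q. Tang, \emph{Global-dimension spectra of gentle algebras}, arXiv:2611.12492.

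\bibitem{Dug} A. Dugas, \emph{Some algebras that are not silting connected}, arXiv:1906.08348.

\bibitem{EJR} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem{FGLZ} C. Fu, S. Geng, P. Liu and Y. Zhou, \emph{On support $\tau$-tilting graphs of gentle algebras}, J. Algebra \textbf{628} (2023), 189--211.

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, Cambridge University Press, 1988.

\bibitem{NT} A. Nakago and A. Takahashi, \emph{A simple algebraic proof of the non-transitivity of the braid group action on full exceptional sequences}, arXiv:2512.03554.

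\bibitem{Ni} Z. Ni, \emph{Derived equivalent gentle algebras which are not tilting-cotilting equivalent}, arXiv:2608.22929.

\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{OZ} S. Opper and A. Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. \textbf{402} (2022), 108341.

\bibitem{Ric} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\end{thebibliography}

\end{document}
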